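\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\range}{\mathrm{range}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Duality-Free Proof of the Optimal Precoding Parametrization for Coordinated Multicell OFDMA Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal precoding in a multicell downlink is hard to compute, yet it has few degrees of freedom. Bj\"ornson, Jald\'en, Bengtsson, and Ottersten described it by an explicit formula with one parameter per terminal and subcarrier and one per power constraint. Their derivation, like its later simplifications, passes through a convex reformulation and Lagrange duality.

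We obtain the formula by setting the gradient of one smooth function to zero. The proof covers arbitrary monotonic utilities, linear power constraints, cooperation clusters, and signal ranks, and it uses neither convexity nor a multiplier theorem. It also handles the singular cases, in which the published statement needs a correction. An optimal strategy is always a limit of strategies given by the formula, and a two-terminal example shows that the limit cannot always be omitted. The formula is exact whenever the matrices inverted in the duality argument are nonsingular. We also show that it is exact under a total power constraint and, for utilities such as the weighted sum rate, for almost all channels.
\end{abstract}

\section{Introduction}

\IEEEPARstart{B}{ase} stations that coordinate their transmissions must weigh the signal power of each terminal against the interference it causes elsewhere. For common utilities, finding the best balance is NP-hard \cite{Liu2011}. Structural results that shrink the search space are therefore valuable.

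A general result of this type is \cite[Theorem 3]{Bjornson2011}. For an orthogonal frequency-division multiple access (OFDMA) system with $K_r$ terminals, $K_c$ subcarriers, and $L$ power constraints, it expresses optimal beamforming directions and powers through $K_rK_c+L$ numbers in $[0,1]$. The proof invokes a rank reduction lemma from \cite{Wiesel2008}, writes constraints on the signal-to-interference-and-noise ratios (SINRs) as second-order cones, and turns the Lagrange dual into a virtual uplink problem as in \cite{Yu2007}. Variants appear in \cite{Bjornson2012,Bjornson2013}.

The simplest derivation that we know of is the lecture note \cite{Bjornson2014}, which starts from rank-one transmission under a total power constraint and then outlines extensions. It needs four steps to reach a stationarity equation: a conic reformulation, Slater's condition, the Karush-Kuhn-Tucker (KKT) theorem, and a transfer of the KKT conditions back to the original constraints. Several power constraints bring a further difficulty, since some multipliers may vanish and leave a singular matrix to invert. Singular matrices have already prompted a correction \cite{YuCorrection} to a lemma in \cite{Yu2007}. The analysis in \cite{Miretti2024} avoids them, but assumes strictly feasible SINR targets, which excludes the Pareto boundary.

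In this paper, we replace the duality machinery by a penalty function. Penalty proofs of multiplier rules are classical \cite{McShane1973}, as are exponential penalties \cite{Cominetti1994}. Our observation is that, for a suitable penalty, \emph{every minimizer is already a parametrized strategy with invertible matrices}. The contributions are as follows:

\begin{itemize}
\item We prove the parametrization for the full model of \cite{Bjornson2011} from linear algebra, compactness, and one differentiation (Theorem~\ref{thm_main}). The complete argument consists of Lemmas~\ref{lem_rank} and~\ref{lem_formula} and the proof of that theorem.

\item We show that \cite[Theorem 3]{Bjornson2011}, read literally, is false in some singular instances (Example~\ref{ex_limit}). This is why Theorem~\ref{thm_main} contains a limit.

\item We give conditions under which the statement holds exactly as published (Corollary~\ref{cor_exact}).
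\end{itemize}

\vskip 3mm
\textbf{Notation:} The superscripts $T$, $H$, and $\dagger$ stand for transposition, conjugate transposition, and pseudo-inversion. The column space of $\vect{X}$ is $\range(\vect{X})$. We write $O(1/n)$ for $C/n$ with some constant $C$ that is independent of $n$.

\section{General Multicell System Model}

The model is that of \cite{Bjornson2011}. Base stations with $N$ antennas in total serve $K_r$ single-antenna terminals on $K_c$ subcarriers. The channel to terminal $k$ on subcarrier $c$ is $\vect{h}_{kc}\in\mathbb{C}^N$. Two diagonal zero-one matrices describe the cooperation clusters: $\vect{D}_k$ marks the antennas that send data to terminal $k$, and $\vect{C}_k\succeq\vect{D}_k$ marks those whose interference at that terminal is taken into account.

We call a pair $i=(k,c)$ a \emph{stream}. Its useful channel, and its leakage channel towards the receiver of stream $j=(\bar k,\bar c)$, are
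\begin{equation}\label{eq_channels}
\vect{a}_i=\vect{D}_k^H\vect{h}_{kc},\quad
\vect{b}_{ji}=\begin{cases}
\vect{D}_k^H\vect{C}_{\bar k}^H\vect{h}_{\bar kc}, & \bar c=c,\ \bar k\neq k,\\
\vect{0}, & \text{otherwise}.
\end{cases}
\end{equation}
A \emph{strategy} is a collection of signal correlation matrices $\vect{S}_i\succeq\vect{0}$ of any rank. With noise power $\sigma_i^2>0$, the SINR of stream $i$ is
\begin{equation}\label{eq_sinr}
s_i=\frac{\vect{a}_i^H\vect{S}_i\vect{a}_i}{J_i},\qquad
J_i=\sigma_i^2+\sum_j\vect{b}_{ij}^H\vect{S}_j\vect{b}_{ij}.
\end{equation}
The strategy is feasible if
\begin{equation}\label{eq_power}
P_l=\sum_i\tr\{\vect{Q}_l\vect{S}_i\}\leq q_l,\qquad l=1,\ldots,L.
\end{equation}
As in \cite{Bjornson2011}, the matrices $\vect{Q}_l\succeq\vect{0}$ have a positive definite sum, and each $\vect{Q}_l-\vect{D}_k^H\vect{Q}_l\vect{D}_k$ is diagonal. The latter property is used only in Corollary~\ref{cor_exact}.

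\section{Problem Formulation}

The resource allocation problem is
\begin{equation}\label{eq_P1}\tag{P1}
\underset{\{\vect{S}_i\succeq\vect{0}\}}{\mathrm{maximize}}\ \ F(\vect{s})\quad
\mathrm{subject\ to}\ \ P_l\leq q_l\ \ \forall l,
\end{equation}
where $\vect{s}$ collects the SINRs and $F$ is nondecreasing in each of them. This includes all utilities $f(g_1,\ldots,g_{K_r})$ of \cite{Bjornson2011}. We take for granted, as that paper does, that the maximum is attained. This is automatic if $F$ is continuous.

\begin{definition}\label{def_strategy}
Let $\bth=(\{\lambda_i\},\{\omega_l\})$ have nonnegative entries. The \emph{parametrized strategy} $\mathcal{S}(\bth)$ consists of the matrices $p_i\vect{v}_i\vect{v}_i^H$, where
\begin{align}
\vect{B}_i&=\sum_l\omega_l\vect{Q}_l+\sum_j\lambda_j\vect{b}_{ji}\vect{b}_{ji}^H,\label{eq_B}\\
\vect{v}_i&=\frac{\vect{B}_i^\dagger\vect{a}_i}{\|\vect{B}_i^\dagger\vect{a}_i\|},\qquad
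\gamma_i=\lambda_i\vect{a}_i^H\vect{B}_i^\dagger\vect{a}_i,\label{eq_v}\\
[\vect{M}]_{ji}&=\begin{cases}
|\vect{a}_i^H\vect{v}_i|^2, & j=i,\\
-\gamma_i|\vect{b}_{ij}^H\vect{v}_j|^2, & j\neq i,
\end{cases}\label{eq_M}\\
[\,\ldots\,p_i\,\ldots\,]&=[\,\ldots\,\gamma_i\sigma_i^2\,\ldots\,]\,\vect{M}^\dagger.\label{eq_p}
\end{align}
We set $\vect{v}_i=\vect{0}$ if $\vect{B}_i^\dagger\vect{a}_i=\vect{0}$.
\end{definition}

These are the formulas of \cite[Theorem 3]{Bjornson2011}, with its per-subcarrier matrices as the diagonal blocks of $\vect{M}$. That theorem asserts that $\mathcal{S}(\bth)$ solves \eqref{eq_P1} for some $\bth\in[0,1]^{K_rK_c+L}$.

\section{Properties of Optimal Resource Allocation}

We first reduce \eqref{eq_P1} to rank-one strategies, then prove the parametrization, and finally identify cases in which no limit is needed.

\subsection{Sufficiency of Single-Stream Beamforming}

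Rank reduction can be done in closed form. The construction is known; see, e.g., \cite[Theorem 1]{Liu2020}.

\begin{lemma}\label{lem_rank}
Given a strategy $\{\vect{S}_i\}$, let $\vect{u}_i=\vect{S}_i\vect{a}_i/\sqrt{\vect{a}_i^H\vect{S}_i\vect{a}_i}$ if $s_i>0$ and $\vect{u}_i=\vect{0}$ otherwise. Replacing every $\vect{S}_i$ by $\vect{u}_i\vect{u}_i^H$ decreases no $s_i$ and increases no $P_l$.
\end{lemma}
\begin{IEEEproof}
The Cauchy-Schwarz inequality gives $|\vect{x}^H\vect{u}_i|^2\leq\vect{x}^H\vect{S}_i\vect{x}$ for all $\vect{x}$, with equality at $\vect{x}=\vect{a}_i$. Thus $\vect{u}_i\vect{u}_i^H\preceq\vect{S}_i$, while the useful signal power is unchanged.
\end{IEEEproof}

\subsection{Parametrization of Optimal Precoding Strategies}

A small example shows what form a generally valid theorem can take. It is not used in the proof.

\begin{example}\label{ex_limit}
Take a single-carrier interference channel with $\vect{D}_1=\vect{Q}_1=\mathrm{diag}(1,0,0)$, $\vect{D}_2=\vect{Q}_2=\mathrm{diag}(0,1,1)$, $\vect{C}_k=\vect{I}_3$, and $q_l=\sigma_k^2=1$. Write $\vect{b}=\vect{b}_{12}$ and suppose that $\vect{b}^H\vect{a}_2\neq0$. The vector $\vect{b}$ is an eigenvector of $\vect{B}_2$ with eigenvalue $\beta=\omega_2+\lambda_1\|\vect{b}\|^2$. If $\beta>0$, then $\vect{b}^H\vect{B}_2^\dagger\vect{a}_2=\vect{b}^H\vect{a}_2/\beta\neq0$. If $\beta=0$, then $\vect{B}_2^\dagger\vect{a}_2=\vect{0}$. Hence, \emph{no parametrized strategy serves terminal 2 without interfering with terminal 1}.

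Optimality can require exactly this. Let $\vect{h}_1=[\alpha\ 1\ 0]^T$ and $\vect{h}_2=[0\ 1\ 1]^T$. With $y=[\vect{S}_2]_{22}$ and $z=[\vect{S}_2]_{33}$, every feasible strategy has $y+z\leq1$ and
\begin{equation*}
s_1\leq\frac{\alpha^2}{1+y},\qquad s_2\leq1+2\sqrt{yz}.
\end{equation*}
Zero-forcing ($y=0$) at full power achieves $(s_1,s_2)=(\alpha^2,1)$.

For $\alpha=1/2$ and $F=\min(s_1,s_2)$, every optimal solution therefore serves terminal 2 by zero-forcing. The same holds for all nearby channels, since zero-forcing still gives terminal 2 a higher SINR than terminal 1 can reach.

For a strictly increasing utility, take $\alpha=1$ and $F=3\sqrt[3]{s_1-1}+s_2$. The number $\delta=1-s_1\in[0,1]$ satisfies $\delta\geq y/(1+y)\geq y(1-y)\geq yz$, so
\begin{equation*}
F\leq1+2\sqrt{\delta}-3\sqrt[3]{\delta}\leq1-\sqrt[3]{\delta}.
\end{equation*}
The optimal value $1$ requires $s_1=s_2=1$, and thus $y=0$.

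In both cases, no $\mathcal{S}(\bth)$ is optimal. In the second case, the optimum is approached by $\omega_1=\lambda_1=1$ and $\omega_2=\lambda_2\downarrow0$.
\end{example}

The proof in \cite{Bjornson2011} misses such cases because it solves a stationarity equation for the beamforming vector $\vect{w}_i$ by applying $\vect{B}_i^\dagger$. This presupposes $\vect{w}_i\in\range(\vect{B}_i)$. The next lemma is the algebra of \cite{Bjornson2011,Bjornson2014} with that condition made explicit, together with a check that \eqref{eq_p} returns the right powers.

\begin{lemma}\label{lem_formula}
Consider a strategy $\{\vect{w}_i\vect{w}_i^H\}$, let $\mathcal{A}=\{i:s_i>0\}$, and suppose that $\vect{w}_i=\vect{0}$ and $\lambda_i=0$ for $i\notin\mathcal{A}$. If
\begin{equation}\label{eq_stationary}
\vect{B}_i\vect{w}_i=\frac{\lambda_i}{s_i}\,\vect{a}_i\vect{a}_i^H\vect{w}_i\qquad\forall i\in\mathcal{A}
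\end{equation}
and $\vect{w}_i\in\range(\vect{B}_i)$ for all $i$, then the strategy equals $\mathcal{S}(\bth)$.
\end{lemma}
\begin{IEEEproof}
For $i\in\mathcal{A}$, applying $\vect{B}_i^\dagger$ to \eqref{eq_stationary} gives $\vect{w}_i=(\lambda_i/s_i)(\vect{a}_i^H\vect{w}_i)\vect{B}_i^\dagger\vect{a}_i$, so $\vect{w}_i$ is parallel to $\vect{v}_i$. Multiplying by $\vect{a}_i^H$ and cancelling $\vect{a}_i^H\vect{w}_i\neq0$ gives $s_i=\gamma_i$. For $i\notin\mathcal{A}$, both numbers are zero.

Let $\vect{x}$ be the row vector with entries $x_i=\|\vect{w}_i\|^2$. Then $\vect{w}_i\vect{w}_i^H=x_i\vect{v}_i\vect{v}_i^H$ and, by \eqref{eq_sinr},
\begin{equation}\label{eq_xM}
[\vect{x}\vect{M}]_i=s_iJ_i-\gamma_i(J_i-\sigma_i^2)=\gamma_i\sigma_i^2\qquad\forall i.
\end{equation}
An index with $\vect{v}_i=\vect{0}$ lies outside $\mathcal{A}$ and has a zero row and column in $\vect{M}$, so $p_i=x_i=0$. Discard these indices. To get $p_i=x_i$ for the others, it suffices that the remaining matrix is invertible. Its columns outside $\mathcal{A}$ contain only their diagonal entries, which are positive because $\vect{B}_i^\dagger\succeq\vect{0}$ and $\vect{B}_i^\dagger\vect{a}_i\neq\vect{0}$. Its $\mathcal{A}\times\mathcal{A}$ block, after row $j$ is multiplied by $x_j$, is strictly diagonally dominant by columns according to \eqref{eq_xM}. The determinant is therefore nonzero.
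\end{IEEEproof}

We can now state and prove the parametrization.

\begin{theorem}\label{thm_main}
Problem \eqref{eq_P1} has an optimal solution $\{\vect{w}_i\vect{w}_i^H\}$, and there are parameters $\bth^{(n)}\to\bth\neq\vect{0}$ in $[0,1]^{K_rK_c+L}$, such that:
\begin{enumerate}
\item All $\omega_l^{(n)}$ are positive, and $\mathcal{S}(\bth^{(n)})$ converges to the solution.
\item The solution equals $\mathcal{S}(\bth)$ if $\vect{w}_i\in\range(\vect{B}_i(\bth))$ for all $i$; in particular, if these matrices are invertible.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $s_i^*$ be the SINRs of an optimal solution. Put $\mathcal{A}=\{i:s_i^*>0\}$ and $m=|\mathcal{A}|+L$. Fix $\vect{w}_i=\vect{0}$ and $\lambda_i=0$ for $i\notin\mathcal{A}$. On the open set of vectors $\{\vect{w}_i\}_{i\in\mathcal{A}}$ with $s_i>0$ for all $i\in\mathcal{A}$, define
\begin{equation}\label{eq_penalty}
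\Phi_n=\sum_{i\in\mathcal{A}}\Big(\frac{s_i^*}{s_i}\Big)^{n}+\sum_{l=1}^Le^{n(P_l-q_l)},\qquad n=1,2,\ldots
\end{equation}
By Lemma~\ref{lem_rank}, there is a point with $\Phi_n\leq m$. Every such point satisfies
\begin{equation}\label{eq_bounds}
s_i\geq m^{-1/n}s_i^*\ \ \forall i,\qquad P_l\leq q_l+\frac{\ln m}{n}\ \ \forall l.
\end{equation}
Since $\sum_l\vect{Q}_l\succ\vect{0}$, these inequalities define a compact subset of the domain, bounded uniformly in $n$. Hence $\Phi_n$ has a minimizer $\{\vect{w}_i^{(n)}\}$, which satisfies \eqref{eq_bounds}. At this point, set
\begin{equation}\label{eq_parameters}
\lambda_i=\frac{1}{J_i}\Big(\frac{s_i^*}{s_i}\Big)^{n}\ \ (i\in\mathcal{A}),\qquad\omega_l=e^{n(P_l-q_l)}.
\end{equation}

Let $\nabla_i$ be the derivative with respect to the complex conjugate of $\vect{w}_i$, for $i\in\mathcal{A}$. We have $\nabla_iP_l=\vect{Q}_l\vect{w}_i$ and $\nabla_iJ_j=\vect{b}_{ji}\vect{b}_{ji}^H\vect{w}_i$. Since $1/s_j=J_j/|\vect{a}_j^H\vect{w}_j|^2$, the minimizer satisfies
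\begin{equation*}
\begin{split}
\vect{0}=\frac{1}{n}\nabla_i\Phi_n={}&\sum_l\omega_l\vect{Q}_l\vect{w}_i+\sum_j\lambda_j\vect{b}_{ji}\vect{b}_{ji}^H\vect{w}_i\\
&-\frac{\lambda_iJ_i}{|\vect{a}_i^H\vect{w}_i|^2}\,\vect{a}_i\vect{a}_i^H\vect{w}_i.
\end{split}
\end{equation*}
This is \eqref{eq_stationary}. It remains true when the parameters in \eqref{eq_parameters} are divided by the largest of them; call the result $\bth^{(n)}$. All $\omega_l^{(n)}$ are positive, so all $\vect{B}_i$ are invertible. By Lemma~\ref{lem_formula}, the strategy given by the minimizer is $\mathcal{S}(\bth^{(n)})$.

Pass to a subsequence along which $\vect{w}_i^{(n)}\to\vect{w}_i$ and $\bth^{(n)}\to\bth$. The largest entry of $\bth$ is one. By \eqref{eq_bounds}, the limit strategy is feasible and has $s_i\geq s_i^*$ for all $i$, so it is optimal. This proves the first part. Equation \eqref{eq_stationary} holds in the limit by continuity, so Lemma~\ref{lem_formula} gives the second part.
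\end{IEEEproof}

The minimization of \eqref{eq_penalty} takes the place of all four steps that lead to \eqref{eq_stationary} in \cite{Bjornson2014}, and the parameters are written down in \eqref{eq_parameters} instead of being supplied by a duality theorem. No constraint qualification is needed. This matters because the feasibility problem that is dualized in \cite{Bjornson2011} has no strictly feasible point at nonzero Pareto optimal SINRs.

The Fritz John conditions would also give \eqref{eq_stationary} at the optimum, but they would not give the first part of the theorem. It is the positivity of every $\omega_l$ in \eqref{eq_parameters} that lets one argument cover regular and singular instances alike.

If all $q_l>0$, dividing $\mathcal{S}(\bth^{(n)})$ by $\max(1,\max_lP_l/q_l)$ makes it feasible without changing its limit. For continuous $F$, a search over the parameters followed by rescaling, as proposed in \cite{Bjornson2011,Bjornson2012}, thus comes arbitrarily close to the optimal utility in every instance.

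\subsection{Conditions for Exact Parametrization}

The range condition in Theorem~\ref{thm_main} can often be verified in advance. To compare with the duality approach, call $\bar{\bth}\geq\vect{0}$ a \emph{dual solution} if $\bar\lambda_i=0$ outside $\mathcal{A}=\{i:s_i^*>0\}$ and
\begin{equation}\label{eq_lagrangian}
\sum_{i\in\mathcal{A}}\bar\lambda_iJ_i\Big(1-\frac{s_i}{s_i^*}\Big)+\sum_l\bar\omega_l(P_l-q_l)\geq0
\end{equation}
for all beamforming vectors. The left-hand side is the Lagrangian used in \cite{Bjornson2011}.

\begin{corollary}\label{cor_exact}
In each of the following cases, $\mathcal{S}(\bth)$ solves \eqref{eq_P1} for some $\bth\in[0,1]^{K_rK_c+L}$:
\begin{enumerate}
\item[a)] Some dual solution $\bar{\bth}$ makes the matrices nonsingular on the serving antennas; that is, $\range(\vect{D}_k)\subseteq\range(\vect{B}_i(\bar{\bth}))$ for all $i=(k,c)\in\mathcal{A}$.
\item[b)] Every $\vect{Q}_l$ is positive definite, as under a total power constraint.
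\item[c)] All $q_l>0$, $F$ is differentiable with positive partial derivatives, and the channels lie outside a set of measure zero that does not depend on $F$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app_exact}.
\end{IEEEproof}

By case a), the penalty argument finds nonsingular matrices whenever the duality argument can. Case c) includes weighted sum rate maximization with positive weights under per-antenna or per-transmitter constraints. The max-min utility in Example~\ref{ex_limit} shows that the assumption on $F$ in case c) cannot simply be dropped.

\section{Conclusion}

The multicell precoding parametrization of \cite{Bjornson2011} is the first-order condition of a smooth, unconstrained penalty function. This gives a short proof for arbitrary monotonic utilities and linear power constraints, with no appeal to convex optimization. It also gives the generally valid form of the result: the closure of the parametrized strategies always contains an optimal solution. The closure is unnecessary in the nonsingular cases, but it can be essential when the optimum protects one terminal by exact zero-forcing.

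\appendices

\section{Proof of Corollary \ref{cor_exact}}
\label{app_exact}

We keep the notation from the proof of Theorem~\ref{thm_main}, and mark values at the $n$th minimizer by a superscript $(n)$.

Since $\vect{Q}_l-\vect{D}_k^H\vect{Q}_l\vect{D}_k$ is diagonal, $\vect{D}_k$ commutes with every $\vect{Q}_l$, and hence with $\vect{B}_i$ for $i=(k,c)$. The vector $\vect{w}_i^{(n)}$ is a multiple of $\vect{B}_i(\bth^{(n)})^{-1}\vect{a}_i$, so it lies in $\range(\vect{D}_k)$, and so does its limit. It therefore suffices to prove
\begin{equation}\label{eq_goal}
\range(\vect{D}_k)\subseteq\range(\vect{B}_i(\bth))\qquad\forall i=(k,c)\in\mathcal{A}.
\end{equation}

We use two observations. First, the terms in \eqref{eq_B} are positive semi-definite, so $\range(\vect{B}_i)$ is the sum of the ranges of the terms with positive coefficients. Second, $\Phi_n\leq m$ bounds the unnormalized parameters in \eqref{eq_parameters} from above, uniformly in $n$. As $J_i^{(n)}$ is also bounded, \eqref{eq_parameters} shows that the entries of $\bth$ obey
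\begin{equation}\label{eq_positive}
\begin{aligned}
P_l^{(n)}\geq q_l-O(1/n)\ &\Rightarrow\ \omega_l>0,\\
s_i^{(n)}\leq s_i^*+O(1/n)\ &\Rightarrow\ \lambda_i>0\quad(i\in\mathcal{A}).
\end{aligned}
\end{equation}

\emph{Case a):} Evaluate \eqref{eq_lagrangian} at the $n$th minimizer. Each term is at most $O(1/n)$ by \eqref{eq_bounds}. Since the sum is nonnegative, each term is also at least $-O(1/n)$. By \eqref{eq_positive} and $J_i\geq\sigma_i^2$, every entry that is positive in $\bar{\bth}$ is positive in $\bth$. Thus $\range(\vect{B}_i(\bar{\bth}))\subseteq\range(\vect{B}_i(\bth))$, which gives \eqref{eq_goal}.

\emph{Case b):} Multiplying \eqref{eq_stationary} by $\vect{w}_i^H$ gives $\vect{w}_i^H\vect{B}_i\vect{w}_i=\lambda_iJ_i$. Summing over $i\in\mathcal{A}$ and cancelling the interference terms yields
\begin{equation*}
\sum_l\omega_lP_l=\sum_i\lambda_i\sigma_i^2.
\end{equation*}
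Because $\bth\neq\vect{0}$, some $\omega_l$ is positive. Hence every $\vect{B}_i(\bth)$ is positive definite.

\emph{Case c):} Fix $i=(k,c)\in\mathcal{A}$. We first show that $\lambda_i>0$. Multiply the strategy $\mathcal{S}(\bth^{(n)})$ by $\rho_n=\min_lq_l/(q_l+(\ln m)/n)$. By \eqref{eq_bounds}, the result is feasible, and its SINRs satisfy
\begin{equation*}
\tilde s_j\geq\rho_ns_j^{(n)}\geq s_j^*-C/n\qquad\forall j\in\mathcal{A}
\end{equation*}
for a constant $C$. Let $\vect{d}$ have entries $-C$ on $\mathcal{A}\setminus\{i\}$, zeros outside $\mathcal{A}$, and an entry $d_i$ so large that $\nabla F(\vect{s}^*)^T\vect{d}>0$. Then $F(\vect{s}^*+\vect{d}/n)>F(\vect{s}^*)$ for large $n$, so monotonicity and optimality force $\tilde s_i<s_i^*+d_i/n$. Consequently, $s_i^{(n)}\leq s_i^*+O(1/n)$, and \eqref{eq_positive} gives $\lambda_i>0$.

Now \eqref{eq_stationary} implies $\vect{D}_k^H\vect{h}_{kc}=\vect{a}_i\in\range(\vect{B}_i(\bth))$. We finish with a genericity argument of the kind used for full power usage in \cite{Bjornson2011,Zhu2026}. Fix all channels except $\vect{h}_{kc}$. By \eqref{eq_channels} and the first observation, $\range(\vect{B}_i(\bth))$ belongs to a finite list of subspaces that depends on neither $\vect{h}_{kc}$ nor $F$. A listed subspace that does not contain $\range(\vect{D}_k)$ contains $\vect{D}_k^H\vect{h}_{kc}$ only for $\vect{h}_{kc}$ in a proper subspace of $\mathbb{C}^N$. By Fubini's theorem and a union over all streams, \eqref{eq_goal} holds for almost all channels.

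\end{document}
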